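# On the validity of Hochberg's procedure for two-sided tests with positively correlated normal statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose several normal means are tested against two-sided alternatives, and the familywise error rate ($FWER$) is to be kept below $\alpha$. Hochberg's stepup procedure is widely used for this purpose when the test statistics are positively correlated. However, positive correlation of the statistics does not give the two-sided $p$-values the dependence properties on which the standard proofs rest. With more than two hypotheses, validity at conventional levels has been known only in special cases. We prove that the procedure controls the $FWER$ for every number of hypotheses, every correlation matrix with nonnegative entries, and every $\alpha\le 0.05$. Nothing is assumed about the $p$-values of the false hypotheses. For arbitrary correlation matrices and all levels, we also show how far a sequence of critical values need be shrunk toward the Bonferroni value to give a valid stepup procedure. In particular, the truncated Hochberg procedure is valid whenever its truncation fraction is at most $3/7$.

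## 1. Introduction

Let $X_1,\ldots,X_s$ be jointly normal with unit variances, unknown means $\mu_i$ and unknown correlations. We wish to test the hypotheses $H_i:\mu_i=0$ using their two-sided $p$-values, while bounding by $\alpha$ the probability of rejecting any true hypothesis, the $FWER$.

The stepdown procedure of Holm [10] does so under any dependence. Hochberg [8] used the same critical values in a stepup manner, which can only produce more rejections. His method is a standard tool for clinical trials with several endpoints, but it is not valid under arbitrary dependence, and its usual justification is the inequality of Simes [21].

For *one-sided* normal tests with nonnegative correlations, that inequality follows from Benjamini and Yekutieli [2]. Negative dependence is studied by Hochberg and Rom [9] and Gou and Tamhane [7]. For *two-sided* tests, the inequality holds when $s=2$ (Samuel-Cahn [18]) and when the absolute values of the statistics are multivariate totally positive of order two (Sarkar [19]). The latter condition restricts the inverse of the correlation matrix, and it fails in designs as simple as a population tested together with two disjoint subgroups. Whether positive correlation alone suffices has remained open. The guidance of the U.S. Food and Drug Administration [6] cautions that, with more than two endpoints and unequal positive correlations, error control is supported by simulation but not guaranteed; see also Huque [12].

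Recent work shows that such simulations can mislead. Dobriban [4] and Lei [15] proved that the Benjamini–Hochberg procedure can exceed its nominal level for two-sided normal tests, and all correlations are positive in Lei's example. In the other direction, Wei [22] proved that the two-sided Simes test has size at most $e\alpha$ for every correlation matrix. Zhang [23] obtained the exact inequality in three situations: for each fixed dimension below an unspecified level; for sufficiently many statistics with sparse or block correlation; and, by a computer-assisted proof, for three statistics in a small interval around $\alpha=0.05$. These results do not decide the validity of Hochberg's procedure at level $0.05$ even for four positively correlated statistics.

Here we prove that Hochberg's procedure controls the $FWER$ for all $s$, all nonnegative correlations and all $\alpha\le0.05$. The proof requires no machine computation.

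The method comes from the work of Romano and Shaikh [16] on stepdown control of the false discovery proportion. They replace the error event by a boundary crossing for the ordered $p$-values of the true hypotheses. They bound the crossing probability by a lemma that weights the $k$th interval between critical values by $1/k$. They then maximize over the unknown number of true hypotheses.

Applied directly to Hochberg's procedure, this argument gives a bound of about $2\alpha$. We apply it instead only to those crossings that need statistics from both tails. The statistics in the upper tail play the part of the false hypotheses, and the random number of remaining statistics plays the part of the number of true ones. The resulting bound is small enough to be absorbed by the level that the one-sided procedure leaves unused.

Section 2 gives the setup and recalls the earlier results that we need. The main result, Theorem 3.1, is proved in Section 3. Section 4 treats arbitrary correlations and all levels, at the price of smaller critical values.

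## 2. A class of stepup procedures

Let $I$ be the set of true hypotheses and put $n=|I|$. We may assume $n\ge1$. Write $Z=(Z_1,\ldots,Z_n)$ for the corresponding statistics, and assume that

$$Z\sim N(0,\Sigma),\qquad \Sigma=(\rho_{ij}),\qquad \rho_{ii}=1. \tag{2.1}$$

The matrix $\Sigma$ may be singular. Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $\bar\Phi=1-\Phi$. The $p$-values of the true hypotheses are $\hat q_i=2\bar\Phi(|Z_i|)$, with ordered values $\hat q_{(1)}\le\cdots\le\hat q_{(n)}$. The other $s-n$ $p$-values may depend on $Z$ in any way.

Let $\hat p_{(1)}\le\cdots\le\hat p_{(s)}$ be all the ordered $p$-values. Given constants $\alpha_1\le\cdots\le\alpha_s$, the *stepup* procedure finds the largest $m$ with $\hat p_{(m)}\le\alpha_m$ and rejects the hypotheses with the $m$ smallest $p$-values. It rejects nothing if there is no such $m$. Hochberg's procedure uses

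$$\alpha_i=\frac{\alpha}{s-i+1}. \tag{2.2}$$

**Lemma 2.1 (Romano and Shaikh [17]).** *For any stepup procedure,*

$$FWER\le P\Big\{\bigcup_{k=1}^n\{\hat q_{(k)}\le\alpha_{s-n+k}\}\Big\}. \tag{2.3}$$

*Proof.* Suppose $m$ hypotheses are rejected and $k\ge1$ of them are true. Then $m\le s-n+k$, so $\hat q_{(k)}\le\hat p_{(m)}\le\alpha_m\le\alpha_{s-n+k}$. $\square$

**Lemma 2.2 (Lehmann and Romano [14]; see also Hommel [11]).** *For $0=\beta_0\le\beta_1\le\cdots\le\beta_n\le1$ and uniform $p$-values with any joint distribution,*

$$P\Big\{\bigcup_{k=1}^n\{\hat q_{(k)}\le\beta_k\}\Big\}\le n\sum_{k=1}^n\frac{\beta_k-\beta_{k-1}}{k}. \tag{2.4}$$

*If the right side is at most 1, some joint distribution attains it.*

We will use the pointwise fact behind (2.4): if a $p$-value in $(\beta_{k-1},\beta_k]$ receives weight $1/k$, then the weights add up to at least 1 whenever a crossing occurs.

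For the constants (2.2), the boundary in (2.3) is $\beta_k=\alpha/(n-k+1)$. The right side of (2.4) is then $(1+W_n)\alpha$, where

$$W_n=\sum_{r=1}^{n-1}\frac{n}{r(r+1)(n-r+1)}. \tag{2.5}$$

Thus $W_1=0$, $W_2=1/2$, $W_3=3/4$ and $W_4=8/9$.

**Lemma 2.3.** *$W_n\le7/6$ for every $n$.*

*Proof.* With $k=n-r+1$,

$$\frac1{r(r+1)k}=\frac1{n+1}\Big(\frac1r+\frac1k\Big)-\frac1{n+2}\Big(\frac1{r+1}+\frac1k\Big).$$

Summing over $r$ and writing $C_n=\sum_{i=1}^n1/i$ gives

$$W_n=\frac{n-1}{n+1}+\frac{2n(C_n-1)}{(n+1)(n+2)}.$$

The sequence $C_n-n/12$ attains its maximum at $n=12$, and $C_{12}<3.11$. Hence $C_n-1\le(n+14)/12$. Since $n(n+14)\le(n+2)(n+12)$, we obtain $W_n\le(7n+6)/(6n+6)<7/6$. $\square$

The classical sufficient condition for exact control is the following.

**Theorem 2.1 (Karlin and Rinott [13] and Sarkar [19]).** *Assume (2.1) with $\Sigma$ nonsingular. Suppose that, after the signs of some $Z_i$ are changed, the off-diagonal entries of $\Sigma^{-1}$ are nonpositive. Then Hochberg's procedure satisfies $FWER\le\alpha$.*

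After the sign changes, this condition forces all $\rho_{ij}\ge0$. The converse is false. Nonnegative correlations do not even imply the weaker positive regression dependence used in [2].

**Example 2.1.** Let $Z_1$ and $Z_2$ be independent statistics for two subgroups of equal size, and let $Z_3=(Z_1+Z_2)/\sqrt2$ be the statistic for the whole population. For $c>0$, the event $\{|Z_2|\ge c,\ |Z_3|\ge c/\sqrt2\}$ is increasing in the absolute values. Given $|Z_1|=z<2c$, its probability is $\bar\Phi(c)+\bar\Phi(c+z)$, which is strictly *decreasing* in $z$.

## 3. Control of the $FWER$ under nonnegative correlation

**Theorem 3.1.** *Assume (2.1), and suppose that $\rho_{ij}\ge0$ for all $i,j$, possibly after the signs of some $Z_i$ are changed. If $0<\alpha\le0.05$, then for every $s$ the stepup procedure with constants (2.2) satisfies $FWER\le\alpha$.*

Sign changes do not affect the $p$-values, so we assume $\rho_{ij}\ge0$ throughout this section. Until the proof of the theorem itself, we also assume $n\ge3$.

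Put $a=\alpha/2$, and define $t_1<t_2<\cdots$ by $\bar\Phi(t_r)=a/r$. For $1\le r\le n$, let

$$k_r=n-r+1,\qquad N_r=\#\{i:Z_i\ge t_r\},\qquad N_r^-=\#\{i:Z_i\le-t_r\}.$$

The event on the right side of (2.3) is

$$A=\{N_r+N_r^-\ge k_r\text{ for some }r\}.$$

Write $N=N_1$ and $d=n-N$, and define

$$
\begin{aligned}
A^+&=\{N_r\ge k_r\text{ for some }r\},\\
G&=\{N_r\ge k_r/2\text{ for some }r\le n-2\},\\
B^+&=\{N_n^-=0\}\cap\{k_r/2\le N_r<k_r\le N_r+N_r^-\text{ for some }r\le n-2\}.
\end{aligned}
$$

On $A^+$ the upper tail produces a crossing by itself. On $B^+$ it supplies at least half of a crossing, and the lower tail supplies the rest. Let $A^-$ and $B^-$ be the same events for $-Z$. Note that $N\ge2$ on $G$, because $k_r\ge3$ for $r\le n-2$.

The source of unused level is the inequality

$$rk_r\ge2(n-1),\qquad 2\le r\le n-1, \tag{3.1}$$

whereas the Simes boundary would require only $rk_r\ge n$.

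Call a function of $Z$ *increasing* if it is nondecreasing in each coordinate, and *decreasing* if its negative is increasing. Let

$$e_{j,r}=r\,1\{Z_j\ge t_r\},\qquad\text{so that } E(e_{j,r})=a.$$

The first lemma records two forms of the regression dependence used in [2].

**Lemma 3.1.** *Let $h$ be bounded, measurable and increasing.*

(i) *$E\{h(Z)(e_{j,r+1}-e_{j,r})\}\ge0$ for all $j$ and $r$.*

(ii) *For every interval $J\subset(-\infty,-t_1]$,*

$$E\big(h(Z)1\{Z_j\in J\}\big)\le\frac{P\{Z_j\in J\}}{1-\alpha}\,E\big(h(Z)1\{|Z_j|<t_1\}\big).$$

*Proof.* The vector $(Z_i-\rho_{ij}Z_j)_i$ is independent of $Z_j$, and $\rho_{ij}\ge0$. Hence $m(z)=E\{h(Z)\mid Z_j=z\}$ is nondecreasing.

The expectation in (i) equals $a[E\{m(Z_j)\mid Z_j\ge t_{r+1}\}-E\{m(Z_j)\mid Z_j\ge t_r\}]$, which is nonnegative. For (ii), we have $m\le m(-t_1)$ on $J$ and $m\ge m(-t_1)$ on $(-t_1,t_1)$, an interval of probability $1-\alpha$. $\square$

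We now apply the weighting behind Lemma 2.2 to the lower tail, with the random number $d$ in the place of $n$. Define

$$Q=\begin{cases}0,&d=0,\\ N/n+W_d,&1\le d\le N,\\ 3N/n,&d>N.\end{cases} \tag{3.2}$$

**Lemma 3.2.** *$P(B^+)\le E(Q1_G)/38$.*

*Proof.* For $1\le r\le n-1$, let $J_r=(-t_{r+1},-t_r]$ and

$$h_r=\frac{1_G\,1\{k_r\le2N\}}{\max(1,k_r-N)}.$$

Each $h_r$ is an increasing function of $Z$, and $h_1\le\cdots\le h_{n-1}$.

Suppose $B^+$ occurs with index $r$. Since $N\ge N_r\ge k_r/2$, we have $h_r\ge1/(k_r-N_r)$. At least $k_r-N_r$ of the statistics lie in $J_r\cup\cdots\cup J_{n-1}$. Therefore

$$1_{B^+}\le\sum_{j=1}^n\sum_{r=1}^{n-1}h_r1\{Z_j\in J_r\}.$$

Take expectations and use Lemma 3.1(ii). We have $P\{Z_j\in J_r\}=a/\{r(r+1)\}$ and $a/(1-\alpha)\le1/38$, and at most $d$ statistics lie in $(-t_1,t_1)$. It follows that

$$P(B^+)\le\frac1{38}\,E\Big(\sum_{r=1}^{n-1}\frac{d\,h_r}{r(r+1)}\Big). \tag{3.3}$$

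The sum vanishes off $G$ and when $d=0$. So suppose $G$ occurs and $d\ge1$. The terms with $r\ge d$ add up to at most $d(1/d-1/n)=N/n$. Since $k_r-N=d-r+1$, the other terms add up to

$$Q'=\sum_{r=\max(1,\,d-N+1)}^{d-1}\frac{d}{r(r+1)(d-r+1)}.$$

If $d\le N$, then $Q'=W_d$.

If $d>N$, the term $r=1$ of $W_d$, which equals $1/2$, is absent. Lemma 2.3 then gives $Q'\le2/3$, and this is at most $2N/n$ when $n\le3N$. When $n>3N$, we use $d-r+1\ge2$ and $d-N>n/3$ to obtain

$$Q'\le\frac d2\Big(\frac1{d-N+1}-\frac1d\Big)=\frac{N-1}{2(d-N+1)}\le\frac{2N}n.$$

In every case the sum in (3.3) is at most $Q1_G$. $\square$

It matters that $Q=0$ when $d=0$, since no level is left unused when all the statistics are identical. The next lemma shows that the unused level always covers the bound just obtained, with a remainder that will be needed for the index $r=n-1$.

For a standard normal pair $(\xi,\eta)$ with correlation $\rho\ge0$, put

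$$g(\rho)=2P\{\xi\ge t_1,\eta\ge t_2\}-P\{\xi\ge t_1,\eta\ge t_1\}. \tag{3.4}$$

By Lemma 3.1(i), $g(\rho)\ge0$. Let $\bar g$ be the average of $g(\rho_{ij})$ over the ordered pairs $i\ne j$.

**Lemma 3.3.**

$$P(A^+)+\frac1{38}E(Q1_G)\le a-\frac{15}{256}\,\bar g .$$

*Proof.* We construct nonnegative random variables $U$ and $V$ with

$$E(U)\le a-\bar g/16,\qquad E(V)\le a, \tag{3.5}$$

such that, for every outcome,

$$Y:=\frac{15}{16}U+\frac1{16}V\ \ge\ 1_{A^+}+\frac1{38}Q1_G. \tag{3.6}$$

The lemma then follows by taking expectations.

*Step 1: the variable $U$.* Let $N_r^{(j)}=\#\{i\ne j:Z_i\ge t_r\}$, and put

$$R_j=\min\{r:N_r^{(j)}\ge k_r-1\},\qquad x_j=\frac{N_1^{(j)}}{n-1}.$$

Then $R_j\le n$, and $R_j=1$ exactly when $x_j=1$. Let $b_j=x_j/16+c_j$, where

$$c_j=\begin{cases}0,&R_j=n,\\[2pt] c^*:=\dfrac{7(n-2)}{16(n-1)},&2\le R_j\le n-1,\\[6pt] 15/16,&R_j=1.\end{cases}$$

The index $R_j$ is decreasing in $Z$, so $c_j$ and $b_j$ are increasing. Also $0\le b_j\le1$, with $b_j=1$ when $R_j=1$. If $2\le R_j\le n-1$, then $x_j\le(n-2)/(n-1)$, and so

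$$1-b_j\ge\frac n{2(n-1)}. \tag{3.7}$$

Define

$$U=\frac1n\sum_{j=1}^nb_je_{j,1}+\frac1n\sum_{j=1}^n(1-b_j)e_{j,R_j}. \tag{3.8}$$

To bound its mean, write

$$b_je_{j,1}+(1-b_j)e_{j,R_j}=e_{j,1}+\sum_{r=1}^{n-1}(1-b_j)1\{R_j>r\}(e_{j,r+1}-e_{j,r}).$$

Each coefficient $(1-b_j)1\{R_j>r\}$ is decreasing in $Z$. By Lemma 3.1(i), each term of the sum has nonpositive mean. For $r=1$ the coefficient equals $(1-c_j)-x_j/16$, so that term has mean at most

$$-\frac1{16}E\{x_j(e_{j,2}-e_{j,1})\}=-\frac1{16(n-1)}\sum_{i\ne j}g(\rho_{ij}).$$

Averaging over $j$ gives the first part of (3.5).

*Step 2: lower bounds for $U$.* Every $j$ with $Z_j\ge t_1$ has $x_j=x:=(N-1)/(n-1)$. Hence

$$U\ge\frac{Nx}{16n}\ \text{ always},\qquad U=1\ \text{ if } d=0. \tag{3.9}$$

We claim that

$$U\ge1+\frac38\cdot\frac{(N-1)(n-2)}{n(n-1)}\qquad\text{on }A^+\cap\{d\ge1\}. \tag{3.10}$$

On this event, let $R$ be the smallest $r$ with $N_r\ge k_r$. Then $R\ge2$. Every $j$ has $R_j\le R$. If $Z_j\ge t_R$, then $N_r^{(j)}=N_r-1$ for all $r\le R$, and so $R_j=R$.

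Suppose $R\le n-1$. At least $k_R$ statistics are at least $t_R$. By (3.7) and (3.1), the second term of (3.8) is at least $Rk_R/\{2(n-1)\}\ge1$. The first term is at least $Nc^*/n$, and (3.10) follows.

Suppose $R=n$, and choose $i$ with $Z_i\ge t_n$. This index contributes $1-x/16$ to the second term of (3.8). Every $j\ne i$ has $N_{n-1}^{(j)}\ge1$, so $R_j\le n-1$ and $c_j\ge c^*$. Thus

$$U-1\ge-\frac x{16}+\frac{Nx}{16n}+\frac{(N-1)c^*}n=\frac{N-1}{n(n-1)}\cdot\frac{7(n-2)-d}{16}.$$

Either $N=1$ or $d\le n-2$, and (3.10) follows in both cases.

*Step 3: the variable $V$.* On $G$, let $T$ be the smallest $r\le n-2$ with $N_r\ge k_r/2$. Off $G$, let $T=n-1$ if $N_{n-1}\ge2$, and let $T=n$ otherwise. Then $T$ is decreasing in $Z$. Put

$$V=\frac{TN_T}n=\frac1n\sum_{j=1}^n\Big\{e_{j,1}+\sum_{r=1}^{n-1}1\{T>r\}(e_{j,r+1}-e_{j,r})\Big\}.$$

Lemma 3.1(i) gives $E(V)\le a$, which completes (3.5).

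*Step 4: verification of (3.6).* There are four cases.

(a) *$G$ does not occur.* Then $d\ge1$. Off $A^+$ there is nothing to prove. On $A^+$, either $N_{n-1}\ge2$, or $T=n$ and $N_n\ge1$. In both situations $V\ge1$. Also $U\ge1$ by (3.10), so $Y\ge1$.

(b) *$G$ occurs and $d=0$.* Then $U=V=1$ and $Q=0$.

(c) *$G$ occurs and $1\le d\le N$.* Here $N\ge2$, $T=1$ and $V=N/n\ge1/2$. By Lemma 2.3,

$$Q\le\frac Nn(1+2W_d)\le\frac{10N}{3n}.$$

Off $A^+$, (3.9) gives $Y\ge(N/n)(1/16+15x/256)$, where $x\ge(N-1)/(2N-1)$.

- If $d\le4$, then $x\ge1/3$ and $W_d<1$, and (3.6) follows from $21/256>3/38$.
- If $d\ge5$, then $x\ge4/9$, and (3.6) follows from $17/192>5/57$.

On $A^+$, (3.10) gives

$$n(Y-1)\ge\frac{45}{128}\cdot\frac{(N-1)(n-2)}{n-1}-\frac d{16}, \tag{3.11}$$

and we need the right side to be at least $nQ/38$.

- If $N\ge3$, then $n\ge4$. The right side is at least $5N/32-N/16=3N/32$, which exceeds $5N/57\ge nQ/38$.
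- If $N=2$ and $d=1$, the right side is $29/256$, while $nQ/38=2/38$.
- If $N=2$ and $d=2$, the right side is $7/64$, while $nQ/38=4/38$.

(d) *$G$ occurs and $d>N$.* Here $N\ge2$, $n\ge5$ and $2\le T\le n-2$. By (3.1), $V\ge Tk_T/(2n)\ge1-1/n$.

Off $A^+$, we have $Y\ge1/20>3/76\ge Q/38$. On $A^+$, (3.10) and $N\ge2$ give

$$n(Y-1)\ge\frac{45}{128}\cdot\frac34(N-1)-\frac1{16}\ge\frac{103}{1024}N>\frac{3N}{38}=\frac{nQ}{38}.$$

This proves (3.6). $\square$

It remains to deal with crossings at $r=n-1$ that use one statistic from each tail. For small correlations, these are offset by the outcomes on which both tails pass the Bonferroni threshold $t_n$. For larger correlations, they are offset by $g$. With $(\xi,\eta)$ as in (3.4), define

$$\Delta(\rho)=n(n-1)\Big[P\{\xi,-\eta\in[t_{n-1},t_n)\}-\frac2{(n-1)^2}P\{\xi\ge t_n,\,-\eta\ge t_n\}\Big].$$

**Lemma 3.4.** *$\Delta(\rho)\le g(\rho)/10$ for $0\le\rho\le1$.*

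*Proof.* Since $\Delta(1)=0$, assume $\rho<1$. Put $\sigma=\sqrt{1-\rho^2}$ and $\lambda=\rho/(1-\rho)$. Because $\alpha\le0.05$, we have $t_1^2\ge3.84$ and $t_2^2\ge5$.

The function $\bar\Phi(z)e^{z^2/2}$ is decreasing, which has two consequences. First,

$$t_{r'}^2-t_r^2\le2\log(r'/r),\qquad r\le r'. \tag{3.12}$$

Second, given $\xi\ge t_n$, the variable $(\xi^2-t_n^2)/2$ is stochastically smaller than a standard exponential. Hence

$$E\big(e^{-\lambda\xi^2/2}1\{\xi\ge t_n\}\big)\ge\frac an\cdot\frac{e^{-\lambda t_n^2/2}}{1+\lambda}. \tag{3.13}$$

We first bound $\Delta$ from above. The density of $(\xi,-\eta)$ at $(y,z)$ is $\phi(y)\phi(z)$ times

$$\frac1\sigma\exp\Big\{-\frac{\rho^2(y^2+z^2)+2\rho yz}{2\sigma^2}\Big\}.$$

This factor is at most $\sigma^{-1}e^{-\lambda t_{n-1}^2}$ when $y,z\ge t_{n-1}$. It is always at least $\sigma^{-1}e^{-\lambda(y^2+z^2)/2}$. The interval $[t_{n-1},t_n)$ has standard normal probability $a/\{n(n-1)\}$. Using (3.13), and (3.12) with $n/(n-1)\le3/2$, we obtain

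$$\Delta(\rho)\le\frac{a^2e^{-\lambda t_{n-1}^2}}{n(n-1)\sigma}\{1-\psi(\lambda)\},\qquad\psi(\lambda)=\frac{2(4/9)^\lambda}{(1+\lambda)^2}.$$

The function $\psi$ is decreasing, and $\psi(1/4)=1.28\sqrt{2/3}>1$. So $\Delta(\rho)\le0$ when $\lambda\le1/4$, that is, when $\rho\le1/5$.

Now let $\rho>1/5$. On $[1/4,\infty)$ we have $-(\log\psi)'\le\log(9/4)+8/5<5/2$. Thus

$$1-\psi(\lambda)\le-\log\psi(\lambda)\le\tfrac52\big(\lambda-\tfrac14\big)\le\tfrac52\lambda^2.$$

Since $n\ge3$, this yields

$$\Delta(\rho)\le\frac{5a^2}{12\sigma}\,\lambda^2e^{-\lambda t_2^2}. \tag{3.14}$$

Next we bound $g$ from below. Conditioning on $\eta$ and integrating by parts,

$$g(\rho)=\frac\rho\sigma\int_{t_1}^\infty\phi\Big(\frac{t_1-\rho z}\sigma\Big)\min\{\bar\Phi(z),\,a-\bar\Phi(z)\}\,dz.$$

By (3.12), $t_8^2\le t_1^2+2\log8$, so $t_8\le3t_1/2$. Let

$$\theta=\frac12\Big\{t_1^2-\max_{t_1\le z\le3t_1/2}\frac{(t_1-\rho z)^2}{\sigma^2}\Big\}.$$

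On $[t_1,t_8]$, the first factor of the integrand is at least $e^\theta\phi(t_1)\ge e^\theta\phi(z)$. Hence

$$g(\rho)\ge\frac{\rho e^\theta}\sigma\int_{a/8}^a\min(p,a-p)\,dp=\frac{31a^2}{128\sigma}\,\rho e^\theta. \tag{3.15}$$

Since $\lambda/\rho=1+\lambda\le e^\lambda$, (3.14) and (3.15) give

$$\frac{\Delta(\rho)}{g(\rho)}\le\frac74\,\lambda\exp(\lambda-\lambda t_2^2-\theta). \tag{3.16}$$

If $1/5<\rho\le4/5$, then $|t_1-\rho z|\le(1-\rho)t_1$ on $[t_1,3t_1/2]$. Therefore $\theta\ge t_1^2\rho/(1+\rho)\ge0.64$. Since $\lambda e^{-4\lambda}\le1/(4e)$, the right side of (3.16) is at most $(7/16)e^{-1.64}<0.09$.

If $\rho>4/5$, then $\lambda>4$, $\sigma^{-2}\le\lambda$, and $|t_1-\rho z|\le t_1/2$ on the same interval. Therefore $\theta\ge-\lambda t_2^2/8$. The right side of (3.16) is at most $(7/4)\lambda e^{-3\lambda}\le7e^{-12}$. $\square$

*Proof of Theorem 3.1.* By Lemma 2.1, it suffices to show $P(A)\le\alpha$. This is trivial for $n=1$. For $n=2$ it is the result of [18], and it also follows from Lemma 4.1 below. Let $n\ge3$, and put $L=N_{n-1}-N_n$ and $L^-=N_{n-1}^--N_n^-$.

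Suppose $A$ occurs but neither $A^+$ nor $A^-$ does. Then $N_n=N_n^-=0$. Moreover, for some $r\le n-1$, we have $N_r+N_r^-\ge k_r$ with both counts below $k_r$. If $r\le n-2$, then $B^+$ or $B^-$ occurs. If $r=n-1$, then $LL^-=1$.

Next, $A^+\cap A^-$ contains the event $\{N_nN_n^-\ge1\}$. Since $N_n+N_n^-\le n$ and $n\ge3$, we have $N_nN_n^-\le\lfloor n^2/4\rfloor\le(n-1)^2/2$. Together these observations give

$$1_A\le1_{A^+}+1_{A^-}+1_{B^+}+1_{B^-}+LL^--\frac{2N_nN_n^-}{(n-1)^2}.$$

The last two terms together have mean equal to the average of $\Delta(\rho_{ij})$ over $i\ne j$. By Lemma 3.4, this is at most $\bar g/10$. Since $Z$ and $-Z$ have the same distribution, Lemmas 3.2 and 3.3 now yield

$$P(A)\le2\{P(A^+)+P(B^+)\}+\frac{\bar g}{10}\le\alpha-\Big(\frac{15}{128}-\frac1{10}\Big)\bar g\le\alpha.\qquad\square$$

**Remark 3.1.** The bound is attained for every $s$ and $n$. If the $Z_i$ are identical and the false hypotheses have $p$-values equal to zero, the $FWER$ of any stepup procedure equals its last constant $\alpha_s$. In particular, the constants (2.2) cannot be multiplied by any factor greater than 1.

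## 4. Control of the $FWER$ under arbitrary correlation

When no choice of signs makes the correlations nonnegative, Lemma 3.1 is unavailable. Normality still improves (2.4): the terms with $k\ge2$ may be dropped, provided they add up to at most half of the first term. This section places no restriction on $\alpha\in(0,1)$.

The proof uses the monotonicity of Gaussian probabilities of symmetric convex sets (Anderson [1]). The same monotonicity underlies the inequalities of Šidák [20] and Wei [22].

**Lemma 4.1.** *Assume (2.1) with $\Sigma$ arbitrary. Let $0<\beta_1\le\cdots\le\beta_n\le1$ satisfy*

$$\sum_{k=2}^n\frac{\beta_k-\beta_{k-1}}k\le\frac{\beta_1}2. \tag{4.1}$$

*Then $P\{\bigcup_{k=1}^n\{\hat q_{(k)}\le\beta_k\}\}\le n\beta_1$.*

*Proof.* Let $u_j=1\{\hat q_j\le\beta_1\}$. Let $v_j=2/k$ if $\beta_{k-1}<\hat q_j\le\beta_k$ for some $k\ge2$, and let $v_j=0$ otherwise. Then $w_j=u_j+v_j$ lies in $[0,1]$ and is nondecreasing in $|Z_j|$. By (4.1), $E(v_j)\le E(u_j)$. Put

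$$F_j=1-\int_0^1\prod_{i\ne j}(1-yw_i)\,dy .$$

Each factor in the product is a nonincreasing function of $|Z_i|$ with values in $[0,1]$. So $1-F_j$ is a mixture of indicators of symmetric rectangles.

Given $Z_j=z$, the other statistics form a centered normal vector shifted by $z(\rho_{ij})_{i\ne j}$. By Anderson's theorem, the probability of a symmetric rectangle is nonincreasing in $|z|$. Hence $E(F_j\mid\hat q_j=p)$ is nonincreasing in $p$. If $m_j\ge0$ is its value at $p=\beta_1$, then

$$E(v_jF_j)\le m_jE(v_j)\le m_jE(u_j)\le E(u_jF_j).$$

It follows that the nonnegative variable

$$Y=\sum_ju_j(1-F_j)+\sum_jv_jF_j$$

has $E(Y)\le n\beta_1$. It remains to show that $Y\ge1$ whenever a crossing occurs. Integrating the derivative of $\prod_i(1-yw_i)$ over $[0,1]$ gives

$$\sum_jw_j(1-F_j)=1-\prod_i(1-w_i). \tag{4.2}$$

Suppose some $u_i=1$. Then the right side of (4.2) is 1, and $F_j\ge1/2$ for every $j\ne i$. Since $v_i=0$,

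$$Y=1+\sum_jv_j(2F_j-1)\ge1.$$

Suppose instead that all $u_i=0$ and $\hat q_{(k)}\le\beta_k$ for some $k\ge2$. At least $k$ of the weights $w_j$ are then at least $2/k$. By (4.2), $Y=\sum_jw_jF_j\ge\sum_jw_j-1\ge1$. $\square$

As in [16], maximizing over the number of true hypotheses turns this bound into a rule for adjusting a given sequence. Let $0\le\delta_1\le\cdots\le\delta_s$ satisfy $\delta_i\le1/(s-i+1)$, and define

$$D=\max_{1\le n\le s}\ n\sum_{k=2}^n\frac{\delta_{s-n+k}-\delta_{s-n+k-1}}k. \tag{4.3}$$

**Theorem 4.1.** *Assume (2.1) with $\Sigma$ arbitrary. If $0\le\gamma\le1$ and $\gamma D\le1/2$, then the stepup procedure with constants*

$$\alpha_i=\alpha\Big(\gamma\delta_i+\frac{1-\gamma}s\Big) \tag{4.4}$$

*satisfies $FWER\le\alpha$.*

*Proof.* Put $\beta_k=\max(\alpha/n,\alpha_{s-n+k})$. Since $\alpha_{s-n+1}\le\alpha/n$, we have $\beta_1=\alpha/n$. The increments of $\beta_k$ do not exceed those of $\alpha_{s-n+k}$. So the left side of (4.1) is at most $\alpha\gamma D/n\le\beta_1/2$. Now apply Lemmas 2.1 and 4.1. $\square$

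For $\delta_i=1/(s-i+1)$, the constants (4.4) define the truncated Hochberg procedure with truncation fraction $\gamma$, used for gatekeeping by Dmitrienko, Tamhane and Wiens [3]; see also [5]. In this case $D=\max_{n\le s}W_n$, and Lemma 2.3 gives the following.

**Corollary 4.1.** *Assume (2.1). The truncated Hochberg procedure with $\gamma\le3/7$ controls the $FWER$ for every $s$, every $\Sigma$ and every $\alpha\in(0,1)$.*

Larger fractions are allowed for small $s$, as Table 1 shows. Some assumption on the dependence is necessary here. For $s\ge2$, the sharpness statement in Lemma 2.2 shows that no $\gamma>0$ is valid under arbitrary dependence at conventional levels.

**Table 1.** *Truncation fractions allowed by Theorem 4.1*

| $s$ | 2 | 3 | 4 | 5 | any |
|---|---|---|---|---|---|
| $D$ | $1/2$ | $3/4$ | $8/9$ | $35/36$ | at most $7/6$ |
| $\gamma$ up to | $1$ | $2/3$ | $9/16$ | $18/35$ | $3/7$ |

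## 5. Conclusions

We have shown that Hochberg's procedure, with its original critical values, controls the $FWER$ for two-sided tests based on nonnegatively correlated normal statistics. This holds for any number of hypotheses and every level up to $0.05$. The correlations need not be known, and only those among the true hypotheses matter. For arbitrary correlations and levels, we have given an explicit amount of shrinkage toward the Bonferroni constant that makes a stepup procedure valid.

The results have three limits. The bound $\alpha\le0.05$ enters through the numerical constants in Lemmas 3.2 and 3.4; we know of no counterexample at larger levels, but our proof does not cover them. For correlation matrices that cannot be made nonnegative by sign changes, we establish validity of the truncated procedure only. Finally, the argument spends the gap (3.1) between Hochberg's boundary and that of Simes, so it does not prove the two-sided Simes inequality itself.
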